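\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The twistor construction of surfaces in Lie sphere geometry:
a proof without moving frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov showed that a normalised solution of a complex version of
Wilczynski's linear system determines the two curvature spheres of a surface.
We deduce this from one identity of linear algebra and one recursion. The
coefficients of the system may vanish anywhere, so canal surfaces need no
separate argument. We also prove the converse.
\end{abstract}

\section{Introduction}

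Following Lie \cite{Lie}, one encodes the oriented sphere in $E^3$ with centre
${\bf c}$ and signed radius $R$ by the vector
$$
S(R,{\bf c})=\left(\frac{1+{\bf c}^2-R^2}{2},\ \frac{1-{\bf c}^2+R^2}{2},\
{\bf c},\ R\right)\in{\bf R}^6,
$$
which is null for the form
\begin{equation}
\la y,z\ra=-y^0z^0+y^1z^1+y^2z^2+y^3z^3+y^4z^4-y^5z^5 .
\label{form}
\end{equation}
A null 2-plane $L\subset{\bf R}^6$ is a pencil of spheres in oriented contact.
A {\it surface} in Lie sphere geometry (a Legendre immersion) is a smooth
family $L(R^1,R^2)$ of null planes with two properties: the first derivatives
of sections of $L$ are orthogonal to $L$, and for each tangent vector $X\ne0$
some section $S$ has $XS\notin L$. A nonzero $S\in L$ is a {\it curvature
sphere}, with {\it principal direction} $X\neq0$, if $XS\in L$; see
\cite{Cecil}, \cite{PS}. Appendix B translates this into Euclidean terms.
Write $\partial_j=\partial/\partial R^j$. Blaschke \cite{Blaschke} built the
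local theory on two properties of the curvature spheres $\bU,\bV$ in curvature
line coordinates:

\medskip
\noindent (a) $\la\bU,\bU\ra=\la\bV,\bV\ra=0$;

\smallskip
\noindent (b) each of $\bU,\ \partial_2\bU,\ \partial_2^2\bU$ is orthogonal
to each of $\bV,\ \partial_1\bV,\ \partial_1^2\bV$.
\medskip

Guided by Wilczynski's theory of projective surfaces \cite{Wilczynski},
Ferapontov \cite{Fer} obtained such pairs from the linear system
\begin{equation}
\begin{array}{ll}
\psi_{11}=-ip\,\psi_2+\alpha\,\psi,\qquad &\alpha=\frac12(V+i\partial_2p),\\[6pt]
\psi_{22}=iq\,\psi_1+\beta\,\psi, &\beta=\frac12(W-i\partial_1q).
\end{array}
\label{system}
\end{equation}
Here $p,q,V,W$ are smooth real functions. Throughout this paper, subscripts on
a solution denote ordinary partial derivatives. Give ${\bf C}^4$ the Hermitian
form
$$
(a,b)=-a^0\bar b^3+a^1\bar b^2+a^2\bar b^1-a^3\bar b^0 .
$$
We call a ${\bf C}^4$-valued solution {\it normalised} if
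\begin{equation}
{\rm Gram}(\psi,\psi_1,\psi_2,\psi_{12})=
\begin{pmatrix}0&0&0&-1\\0&0&1&0\\0&1&0&0\\-1&0&0&-pq\end{pmatrix},
\qquad \det(\psi,\psi_1,\psi_2,\psi_{12})=1 .
\label{norm}
\end{equation}
These are the conditions imposed in \cite{Fer}. They can be met whenever the
system is compatible (Appendix A). As in \cite{Fer}, identify
$\Lambda^2{\bf C}^4$ with ${\bf C}^6$ by
\begin{equation}
a\wedge b=\left(\tfrac{m_{02}-m_{31}}{2},\ \tfrac{m_{02}+m_{31}}{2},\
\tfrac{m_{03}+m_{12}}{2},\ \tfrac{m_{03}-m_{12}}{2i},\
\tfrac{m_{01}-m_{23}}{2i},\ \tfrac{m_{01}+m_{23}}{2i}\right),
\label{wedge}
\end{equation}
where $m_{jk}=a^jb^k-a^kb^j$, and put
\begin{equation}
\bU=-2\Im(\psi\wedge\psi_1),\qquad \bV=2\Re(\psi\wedge\psi_2).
\label{UV}
\end{equation}
The main theorem of \cite{Fer} (Theorem 1 there) says that these vectors
satisfy (a) and (b) and are the curvature spheres of a surface.

The proof in \cite{Fer} builds a tetrad from $\psi$ and the logarithmic
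derivatives of $p$ and $q$, and finds its two $4\times4$ matrices of motion.
It then forms six bivectors, finds their two $6\times6$ matrices of motion,
and tabulates their Hermitian and bilinear products. The tetrad requires
$pq\ne0$, so the computation is carried out again for canal surfaces, with
$q=0$ and $p\neq0$.

We show that none of these matrices is needed. The plane spanned by $\bU$ and
$\bV$ is null because $\psi$ is a common factor of both bivectors in
(\ref{UV}) and is orthogonal to all their factors. Together with the equations
$\partial_1\bU=p\bV$ and $\partial_2\bV=q\bU$, this already forces (b). The
second derivatives in (b) are never computed.

Several ingredients are known. The two equations just mentioned are rows of
the $6\times6$ system in \cite{Fer}. The classical identities (\ref{laplace})
and (\ref{binet}), which we verify below, are recorded in Appendix C of that
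paper. The closest earlier argument is due to Burstall and Hertrich-Jeromin
\cite[Section 3]{BH}. Starting from a given Legendre immersion, they obtain (b)
and the Gram matrices of the two triples by successive differentiations; they
do not consider system (\ref{system}). Our recursion (\ref{rec}) condenses
their chain of differentiations into one formula. Our contribution is to
supply its input, and the nondegeneracy that \cite{BH} assumes, directly from
$\psi$.

Section 2 contains the whole proof. Section 3 treats canal surfaces and proves
the converse, which is stated in \cite{Fer} without proof. The appendices are
not used in Section 2.

\section{Curvature spheres from the linear system}

Extend (\ref{form}) bilinearly to ${\bf C}^6$. Let $m_{jk}$ and $n_{jk}$ be the
minors of the pairs $a,b$ and $c,d$. Substitution of (\ref{wedge}) gives
\begin{align}
2\la a\wedge b,\,c\wedge d\ra
&=m_{02}n_{31}+m_{31}n_{02}+m_{03}n_{12}+m_{12}n_{03}+m_{01}n_{23}+m_{23}n_{01}
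\notag\\
&=\det(a,b,c,d),\label{laplace}\\[4pt]
2\la a\wedge b,\,\overline{c\wedge d}\ra
&=m_{02}\bar n_{31}+m_{31}\bar n_{02}+m_{03}\bar n_{03}+m_{12}\bar n_{12}
-m_{01}\bar n_{23}-m_{23}\bar n_{01}\notag\\
&=(a,d)(b,c)-(a,c)(b,d),\label{binet}
\end{align}
by the Laplace expansion and the Cauchy--Binet formula respectively. Adding
these and taking real parts, we find that the real vectors
$[a,b]=2\Re(a\wedge b)$ satisfy
\begin{equation}
\big\la [a,b],[c,d]\big\ra
=\Re\big\{\det(a,b,c,d)+(a,d)(b,c)-(a,c)(b,d)\big\}.
\label{key}
\end{equation}
In this notation $\bU=[\psi,i\psi_1]$ and $\bV=[\psi,\psi_2]$.

\begin{theorem}
Let $\psi$ be a normalised solution of (\ref{system}), with no restriction on
the zeros of $p$ and $q$. Then $\bU$ and $\bV$ satisfy {\rm(a)} and {\rm(b)},
and the six vectors in {\rm(b)} form a basis of ${\bf R}^6$. The planes
$L={\rm span}(\bU,\bV)$ form a surface whose curvature spheres are $\bU$ and
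$\bV$, with principal directions $\partial_1$ and $\partial_2$.
\end{theorem}

\centerline{Proof:}

\noindent {\it Property} (a). In (\ref{key}) take $a=c=\psi$ and
$b,d\in\{i\psi_1,\psi_2\}$. Every term vanishes, so
\begin{equation}
\la\bU,\bU\ra=\la\bU,\bV\ra=\la\bV,\bV\ra=0.
\label{null}
\end{equation}

\noindent {\it Property} (b). Since $p$ and $q$ are real, (\ref{system}) gives
\begin{equation}
\partial_1\bU=[\psi,i\psi_{11}]=p\bV,\qquad
\partial_2\bV=[\psi,\psi_{22}]=q\bU .
\label{dirac}
\end{equation}
We show by induction on $j+k$ that $g_{jk}=\la\partial_2^j\bU,\partial_1^k\bV\ra$
vanishes for $0\le j,k\le2$. We know that $g_{00}=0$. By the symmetry of
(\ref{null}) and (\ref{dirac}) we may assume $j\ge1$, and then
\begin{equation}
g_{jk}=\partial_2\,g_{j-1,k}-\big\la\partial_2^{j-1}\bU,\ \partial_1^k(q\bU)\big\ra .
\label{rec}
\end{equation}
By (\ref{dirac}), $\partial_1^k(q\bU)$ is a combination of $\bU$ and the
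vectors $\partial_1^l\bV$ with $l<k$. The vector $\partial_2^{j-1}\bU$ is
orthogonal to $\bU$ because $\bU$ is null and $j-1\le1$, and to the others by
induction. Hence $g_{jk}=0$.

\medskip
\noindent {\it The surface.} We have
$$
\partial_2\bU=[\psi_2,i\psi_1]+[\psi,i\psi_{12}],\qquad
\partial_1\bV=[\psi_1,\psi_2]+[\psi,\psi_{12}].
$$
By (\ref{key}) and (\ref{norm}), each of these four brackets has square $1$,
and the product of the two brackets in either sum is
$\det(\psi,\psi_1,\psi_2,\psi_{12})=1$. Thus
\begin{equation}
\la\partial_2\bU,\partial_2\bU\ra=\la\partial_1\bV,\partial_1\bV\ra=4 .
\label{four}
\end{equation}
Differentiating (a) twice, we see that the Gram matrix of either triple in (b)
has antidiagonal $-4,4,-4$ and zeros above it. The triples are therefore
nondegenerate and mutually orthogonal, so together they form a basis.

In particular $L$ is a null plane. By (a), (b) and (\ref{dirac}) it is
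orthogonal to the first derivatives of its sections, and
$$
(x\partial_1+y\partial_2)(\lambda\bU+\mu\bV)\equiv
y\lambda\,\partial_2\bU+x\mu\,\partial_1\bV \pmod L .
$$
For nonzero $(x,y)$ and $(\lambda,\mu)$, this lies in $L$ exactly when
$y=\mu=0$ or $x=\lambda=0$. So $L$ is a surface, with the stated curvature
spheres and principal directions. \hfill$\square$

\medskip
\noindent {\bf Remark 1.} For (a) and (b), the only part of (\ref{norm}) that
we used is $(\psi,\psi)=(\psi,d\psi)=0$. This is the Legendre condition in the
null quadric of ${\bf CP}^3$, which appears in \cite[Remark 2]{Fer} with an
acknowledgement to L.~Mason.

\medskip
\noindent {\bf Remark 2.} Zeros of $p$ do occur in the examples of \cite{Fer}.
For the doubly periodic Schr\"odinger operators $p$ is the derivative of a
periodic function, and for the Landau operator it is a multiple of $R^1$.
Theorem 1 applies across these zeros.

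\section{Canal surfaces and the converse}

A canal surface is one for which a curvature sphere, say $\bV$, stays fixed up
to scale along its own principal direction. By (\ref{dirac}) this happens
exactly when $q\equiv0$. The direct part of \cite[Theorem 2]{Fer} is thus a
special case of Theorem 1.

It remains to see which surfaces arise. Those of Theorem 1 have two distinct
curvature spheres at each point, that is, no umbilics. Locally this is the
only restriction. To recover $\psi$ we use the classical correspondence between
spheres and lines in the null quadric of ${\bf CP}^3$, under which touching
spheres become intersecting lines (\cite{Lie}, \cite{Penrose}; see \cite{AM}
for a recent account). What we need of it follows from (\ref{laplace}) and
(\ref{binet}).

\begin{theorem}
Let $L$ be a surface without umbilics, in curvature line coordinates
$R^1,R^2$. Locally, after replacing $R^1$ by $-R^1$ if necessary, its curvature
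spheres are given by (\ref{UV}) for a normalised solution of a system
(\ref{system}). Canal surfaces correspond to $q\equiv0$ or $p\equiv0$.
\end{theorem}

\centerline{Proof:}

\noindent {\it The vector $\psi$.} Let $S_1,S_2$ be the curvature spheres, so
that $\partial_jS_j\in L$. The equation $\la S_j,S_j\ra=0$ is the Pl\"ucker
relation, so $S_j$ represents a plane $\Pi_j\subset{\bf C}^4$. The two planes
are distinct, and by (\ref{laplace}) they meet in a line. Locally, therefore,
$S_1=\psi\wedge a$ and $S_2=\psi\wedge b$ with smooth $\psi,a,b$.

Since $S_1$ is real, (\ref{laplace}) and (\ref{binet}) give
$$
\det(c,d,\psi,a)=(c,a)(d,\psi)-(c,\psi)(d,a).
$$
For $c\in\Pi_1$ this vanishes for all $d$, whence $(c,a)=(c,\psi)=0$. So the
Hermitian form vanishes on $\Pi_1$. Wedging the relation $\partial_1S_1\in L$
with $\psi$ gives $\psi\wedge\psi_1\wedge a=0$, so $\psi_1\in\Pi_1$. If $\psi_1$
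were a multiple of $\psi$ at some point, then $\partial_1S_2$ would be
decomposable there, hence null. This is impossible, because
$\partial_1S_2\in L^\perp\setminus L$ and $L^\perp/L$ is positive definite. The
same reasoning applies to $S_2$. Hence $\Pi_j={\rm span}(\psi,\psi_j)$ and
\begin{equation}
(\psi,\psi)=(\psi,\psi_j)=(\psi_j,\psi_j)=0,\qquad j=1,2.
\label{iso}
\end{equation}

\noindent {\it The scaling.} Differentiating (\ref{iso}), we get
$$
h:=(\psi_1,\psi_2)=-(\psi,\psi_{12})=(\psi_2,\psi_1),
$$
so $h$ is real. It is nonzero, since the Hermitian form cannot vanish on the
3-space $\Pi_1+\Pi_2$. Put $D=\det(\psi,\psi_1,\psi_2,\psi_{12})$. The Gram
determinant gives $|D|^2=h^4$. Multiplying $\psi$ by a nonvanishing function
$\lambda$ preserves (\ref{iso}) and multiplies $D$ by $\lambda^4$, so we may
assume $D=1$ and $h=\pm1$. Reversing $R^1$ preserves $D$ and changes the sign
of $h$, so we may assume $h=1$.

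\medskip
\noindent {\it The system.} By (\ref{iso}), both $\psi_{11}$ and $\psi_{22}$ lie
in $\psi^\perp={\rm span}(\psi,\psi_1,\psi_2)$. The coefficient of $\psi_j$ in
$\psi_{jj}$ equals $\frac12\partial_jD=0$. Thus
$$
\psi_{11}=-ip\,\psi_2+\alpha\psi,\qquad \psi_{22}=iq\,\psi_1+\beta\psi
$$
for some functions $p,q,\alpha,\beta$, and $\partial_j(\psi_j,\psi_j)=0$ shows
that $p$ and $q$ are real. Differentiating $(\psi_1,\psi_2)=1$ gives
$(\psi_{12},\psi_1)=(\psi_{12},\psi_2)=0$. One more differentiation gives
\begin{align*}
0&=\partial_1(\psi_{12},\psi_1)=\alpha-\bar\alpha-i\partial_2p,\\
0&=\partial_2(\psi_{12},\psi_2)=\beta-\bar\beta+i\partial_1q,\\
0&=\partial_1(\psi_{12},\psi_2)=pq+(\psi_{12},\psi_{12}).
\end{align*}
So $\psi$ is a normalised solution of (\ref{system}) with $V=2\Re\alpha$ and
$W=2\Re\beta$. The vectors (\ref{UV}) are real multiples of $S_1$ and $S_2$,
and they are nonzero by Theorem 1. The assertion about canal surfaces follows
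from (\ref{dirac}). \hfill$\square$

\bigskip
\noindent {\bf Example.} Let $p=q=V=W=0$, and write $x=R^1$, $y=R^2$. The
solution $\psi=(1,x,y,xy)$ is normalised, and
$$
\bU=(0,\,0,\,0,\,2y,\,1-y^2,\,1+y^2),\qquad
\bV=(1+x^2,\,1-x^2,\,2x,\,0,\,0,\,0).
$$
This is a Dupin cyclide. Neither of the tetrads in \cite{Fer} is defined here.

\section{Appendix A: existence of normalised solutions}

Theorem 1 takes a normalised solution as given. Here we check that, on a simply
connected domain, one exists if and only if the compatibility conditions of
\cite{Fer} hold. These are $A=B=E=0$, where
\begin{gather*}
A=\partial_2V-2p\,\partial_1q-q\,\partial_1p,\qquad
B=\partial_1W-2q\,\partial_2p-p\,\partial_2q,\\
E=\partial_2^3p-2W\partial_2p-p\,\partial_2W+\partial_1^3q-2V\partial_1q-q\,\partial_1V .
\end{gather*}
A scalar solution $f$ of (\ref{system}) satisfies
\begin{equation}
\begin{array}{ll}
\partial_1f_{12}=pq\,f_1+\bar\alpha f_2+\gamma f,\qquad&\gamma=\partial_2\alpha-ip\beta,\\[4pt]
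\partial_2f_{12}=pq\,f_2+\bar\beta f_1+\delta f,&\delta=\partial_1\beta+iq\alpha.
\end{array}
\label{third}
\end{equation}
Note that $2\Re\gamma=A+\partial_1(pq)$ and $2\Re\delta=B+\partial_2(pq)$.
Equations (\ref{system}) and (\ref{third}) form a first order linear system for
$(f,f_1,f_2,f_{12})$ whose matrices have zero diagonal. The mixed derivatives
of the first three unknowns agree by construction. Those of $f_{12}$ differ by
$$
Af_2-Bf_1+(\partial_2\gamma-\partial_1\delta+\bar\alpha\beta-\alpha\bar\beta)f
=Af_2-Bf_1+\tfrac12(\partial_2A-\partial_1B+iE)f .
$$
So $A=B=E=0$ is necessary for a normalised solution. By the Frobenius theorem
these conditions give a unique solution for arbitrary values of
$f,f_1,f_2,f_{12}$ at a base point.

Assume that they hold, and put $\hat f=(f,\,f_1,\,f_2,\,f_{12}-\frac12pqf)$. For
two solutions $f$ and $g$, the product
$$
(\hat f,\hat g)=f_1\bar g_2+f_2\bar g_1-f\bar g_{12}-f_{12}\bar g+pq\,f\bar g
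$$
is constant: by (\ref{system}) and (\ref{third}) its partial derivatives are
$-Af\bar g$ and $-Bf\bar g$. This is the quadratic integral of \cite{Fer}.

Take the vector solution $\psi$ for which the matrix $F$ with rows $\psi$,
$\psi_1$, $\psi_2$, $\psi_{12}-\frac12pq\psi$ is the identity at the base point.
Then $\det F=1$, because the first order system is traceless. If $J$ is the
matrix of $(\ ,\ )$, the constancy just proved reads $F^TJ\bar F=J$. Since $J$
is real and $J^2=1$, this gives $FJ\bar F^T=J$, which is the Gram condition in
(\ref{norm}). Any other normalised solution differs from $\psi$ by an element
of $SU(2,2)$, as one sees by comparing initial values.

\section{Appendix B: the surface in Euclidean space}

We recall the standard passage from $L$ to a surface in $E^3$
(cf.\ \cite{Cecil}), in the setting of Theorem 1. Suppose that the linear forms
$y^0+y^1$ and $y^5$ are coordinates on $L$, and that neither vanishes on $\bU$
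or $\bV$. Near any given point this can be arranged by a Lie sphere
transformation. Indeed, by Witt's theorem an isometry of (\ref{form}) takes the
values of $\bU,\bV$ at that point to $S(1,{\bf e})$, $S(2,2{\bf e})$, where
${\bf e}$ is a unit vector.

Because $L$ is null, the basis dual to these coordinates has the form
$$
P=S(0,\br),\qquad N=(-\br\cdot\bn,\ \br\cdot\bn,\ -\bn,\ 1),\qquad |\bn|=1,
$$
and $P+wN=S(w,\br-w\bn)$. Write $\bU=\lambda(P+w^1N)$ and $\bV=\mu(P+w^2N)$,
where $w^1,w^2$ are nonzero and distinct. The condition $\la dP,N\ra=0$ says
that $\bn\cdot d\br=0$. By (\ref{dirac}) the vector
$\partial_jP+w^j\partial_jN$ lies in $L$. Both of its coordinates vanish, so it
is zero, and we obtain the Weingarten equations
$$
\partial_1\br=w^1\partial_1\bn,\qquad \partial_2\br=w^2\partial_2\bn .
$$
Modulo $L$ we now have $\partial_2\bU\equiv\lambda(w^1-w^2)\partial_2N$ and
$\partial_1\bV\equiv\mu(w^2-w^1)\partial_1N$. Since $\la dN,dN\ra=|d\bn|^2$,
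it follows from (b) and (\ref{four}) that $\partial_1\bn$ and $\partial_2\bn$
are nonzero and orthogonal. Hence $\br$ is an immersion with unit normal $\bn$,
curvature line coordinates $R^1,R^2$ and principal radii $w^1,w^2$, and
$\bU,\bV$ represent its curvature spheres.

\end{document}
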